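\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eq}{^\mathrm{eq}}
\newcommand{\To}{T^\mathrm{o}}
\newcommand{\Th}{T^\mathrm{h}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Tame one-sorted hosts for many-sorted $\omega$-categorical theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a many-sorted $\omega$-categorical theory whose sorts have
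dp-rank at most $d$ is completely interpretable, with stably embedded sorts,
in a one-sorted $\omega$-categorical theory of dp-rank at most $d+1$. The same
holds for burden, the bound is optimal for every $d\geq1$, and distality is
preserved. A second construction preserves stability, simplicity and
$\mathrm{NSOP}_n$ instead of finite rank, and no construction does both. As an
application, we obtain a dp-minimal $\omega$-categorical theory which is not
$G$-compact.
\end{abstract}

\section{Introduction}

Call a one-sorted $\omega$-categorical theory $T'$ a \emph{host} of a
many-sorted theory $T$ if the sorts of $T$ can be identified with a stably
embedded family of $0$-definable sets of $(T')\eq$ whose induced structure is
exactly that of $T$. Casanovas, Pel\'aez and Ziegler proved that every
many-sorted $\omega$-categorical theory has a host
\cite[Lemma~3.1 and Corollary~3.2]{CPZ}. Their hosts expand a theory $T_E$ of
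generic equivalence relations on tuples. They showed that $T_E$ does not have
$\SOP_2$, and Kruckman \cite{Kr} that it does not have $\SOP_1$. But $T_E$ has
$\TP_2$. So these hosts are never simple or NIP, and their burden is infinite,
even for the theory $T_\infty$ of infinitely many infinite sorts without
structure. Hrushovski's encoding \cite[Section~7.4]{Ho} can be used to make
the language finite, but it does not lower the complexity.

Here we determine how much complexity a host has to add. The main theorem is
Corollary~\ref{main}: there is a host whose dp-rank and burden exceed those of
the sorts of $T$ by at most one, and which is NIP, strongly dependent,
$\mathrm{NTP}_2$, strong or distal whenever $T$ is. This host has the strict
order property. Corollary~\ref{second} gives another one, which is stable,
simple, NIP, $\mathrm{NTP}_2$, $\mathrm{NSOP}_n$ or without the strict order
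property whenever $T$ is. By Theorem~\ref{lower} the loss of one in the rank
cannot be avoided, and the two results cannot be combined: every host of
$T_\infty$ has infinite burden or the strict order property. Hosts were
introduced in \cite{CPZ} to reprove Ivanov's theorem \cite{Iv} that an
$\omega$-categorical theory need not be $G$-compact.
Corollary~\ref{gcompact} provides an example which is dp-minimal and distal.

The first construction uses a tower of ordered ultrametric spaces, each taking
its distances in the next. Since $k$ points have at most $k-1$ distances, a
finite set reaches only finitely many levels, and one sort of $T$ can be
attached to each level. The use of nested valuations to build
$\omega$-categorical weakly o-minimal structures goes back, as far as we know,
to Herwig, Macpherson, Martin, Nurtazin and Truss \cite{HMMNT}. The second
construction is a coloured hypergraph version of Hrushovski's stable
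pseudoplane \cite{Hr}. Its predimension arguments are the standard ones (see
\cite{Wa,He}, or the recent account in \cite{BBHS}), and we include them in the
form we need. As in \cite{CPZ}, the languages of our hosts are infinite.

Towers are introduced in Section~\ref{s:towers} and classified in
Section~\ref{s:classo}. Sections~\ref{s:hyper} and~\ref{s:classh} do the same
for hypergraphs. Section~\ref{s:lower} contains the lower bounds.

\section{$\To$ and towers of ultrametric spaces}\label{s:towers}

Throughout, $T$ is a complete $\omega$-categorical theory in a countable
language with non-empty, possibly finite, sorts $P_0,P_1,\ldots$, and $P$ is
the union of the sorts. We will twice extend $T$ to a many-sorted
$\omega$-categorical theory with a new sort $M$. In both cases $P$ will be
stably embedded with induced structure $T$, and every sort will be a
$0$-definable image of a subset of some $M^k$. The theory induced on $M$ is
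then a host of $T$.

\begin{remark}\label{transfer}\rm
Let $\theta(z,y)$ be a formula of such an extension, with $z$ in $P$. For $b$
in a fixed complete type, $\theta(z,b)$ is equivalent to $\theta'(z,f(b))$,
where $\theta'$ is a formula of $T\eq$ and the $0$-definable function $f$ gives
the canonical parameter. So configurations of instances of $\theta$ can be read
in $T$.
\end{remark}

\begin{defi}\rm
A \emph{tower} is a sequence of linear orders $X_0,X_1,\ldots$, each divided
into an initial segment $Q_n$ and a final segment $Y_n$, with $Q_0=\emptyset$.
It carries a symmetric function $v$ from pairs of distinct elements of $Y_n$ to
$X_{n+1}$ such that
\[v(x,z)=\max\{v(x,y),v(y,z)\}\quad\text{for }x<y<z\text{ in }Y_n.\]
With $v(x,x)=-\infty$, this is an ultrametric on $Y_n$ with convex balls. The
tower is \emph{rich} if
\begin{enumerate}
\item all $Y_n$ are non-empty, and $Q_1,Q_2,\ldots$ are non-empty dense orders
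  without endpoints;
\item for $y\in Y_n$ and $\gamma\in X_{n+1}$, the open balls of radius $\gamma$
  inside the closed ball $\{x:v(x,y)\leq\gamma\}$ are densely ordered without
  endpoints.
\end{enumerate}
\end{defi}

Given $X_{n+1}$, we can satisfy the second condition by taking for $Y_n$ the
finitely supported functions $X_{n+1}\to\QQ$. The distance of two functions is
the largest argument at which they differ, and they are ordered by their values
there. So rich towers exist, by compactness.

We write $Q=\bigcup_nQ_n$. A \emph{subtower} is a subset closed under $v$, and
$\gen A$ is the subtower generated by $A$. If $a\in Y_n$ and $y$ is a point of
$A\cap Y_n$ nearest to $a$, the ultrametric inequality gives
\begin{equation}\label{nearest}
v(a,z)=\max\{v(a,y),v(y,z)\}\quad\text{for all }z\in A\cap Y_n.
\end{equation}

\begin{lemma}\label{onenew}
Let $A$ be a subtower and $a\in X_n\setminus A$. Then $\gen{Aa}\setminus A$ is
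a finite or infinite sequence $a=a_n,a_{n+1},\ldots$ with $a_m\in X_m$, in
which only a last term can belong to $Q$. Each $A\cup\{a_m,a_{m+1},\ldots\}$ is
a subtower. A subtower generated by $k$ elements of $X_0\cup\dots\cup X_n$ has
at most $k$ elements in each $X_m$, and none if $m\geq n+k$.
\end{lemma}
\begin{proof}
Elements of $Q$ generate nothing. If $a\in Y_n$ and $v(a,y)<v(a,z)$ with
$y,z\in A$, then $v(a,z)=v(y,z)\in A$. So at most one distance from $a$ to $A$
lies outside $A$. Call it $a_{n+1}$ and repeat. The same observation shows that
$l\geq1$ points of $Y_m$ have at most $l-1$ distances, which gives the last
claim.
\end{proof}

\begin{lemma}\label{extend}
Let $f:A\to A'$ be an isomorphism between finite subtowers of rich towers. Then
$f$ extends to an embedding of $\gen{Aa}$, for any $a$. If
$\gen{Aa}\setminus A$ contains some $q\in Q_m$, its image can be any element of
$Q_m$ in the corresponding gap of $A'$.
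\end{lemma}
\begin{proof}
We add the new elements from the last to the first, so we may assume that
$A\cup\{a\}$ is a subtower. If $a\in Q_n$, only its gap has to be respected. If
$a\in Y_n$ and $A\cap Y_n=\emptyset$, any point of $Y_n$ will do. Otherwise let
$y\in A$ be nearest to $a$ and $\gamma=v(a,y)\in A$. The open $\gamma$-ball
around $a$ misses $A$. By richness there is $a'$ in the gap corresponding to
that of $a$, at distance $f(\gamma)$ from $f(y)$, whose open $f(\gamma)$-ball
misses $A'$. By \eqref{nearest} we can map $a$ to $a'$.
\end{proof}

Assume now that $T$ comes with $0$-definable surjections $\rho_n:P_n\to P_0$
for $n\geq1$. This can always be arranged by adding a one-element sort as
$P_0$. A larger $P_0$ is needed only for Corollary~\ref{gcompact}.

\begin{defi}\rm
The theory $\To$ extends $T$ by sorts $M=X_0,X_1,\ldots$ and maps
$\rho:X_n\to P_0$. For each $p\in P_0$ the fibres over $p$ form a rich tower
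$X^p$. For $n\geq1$ there is a map $\pi:Q_n\to P_n$ such that, for each
$c\in P_n$, the set $\pi^{-1}(c)$ is a dense subset of the $Q_n$ of the tower
over $\rho_n(c)$.
\end{defi}

Starting from a countable model of $T$ and countable rich towers we see that
$\To$ is consistent. A set $A\subseteq\bigcup_nX_n$ is \emph{closed} if it
meets each $X^p$ in a subtower. Its \emph{colours} are the elements of
$\rho(A)\cup\pi(A\cap Q)$. An \emph{isomorphism} of closed sets preserves the
partition into fibres and the tower structure, and ignores the colours.

\begin{lemma}\label{typeso}
Let $f:A\to A'$ be an isomorphism of closed sets in models of $\To$. Let $g$ be
a $T$-elementary map whose domain contains the colours of $A$, with
$g\rho=\rho f$ and $g\pi=\pi f$. Then $f\cup g$ is elementary. Similarly, every
isomorphism between subtowers of rich towers is elementary.
\end{lemma}
\begin{proof}
It is enough to see that the finite pairs $(f,g)$ form a back-and-forth system
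between $\omega$-saturated models. Elements of $P$ are added by saturation. To
add $a\in X_n$, first extend $g$ to the colours of $\gen{Aa}$. Then apply
Lemma~\ref{extend} to the towers over $\rho(a)$ and $g\rho(a)$. By density, the
image of a new element of $Q$ can be given the right colour. For pure towers
omit the colours.
\end{proof}

So $\To$ is complete and induces $T$ on $P$. It is $\omega$-categorical by the
bound in Lemma~\ref{onenew}. The type of a tuple from $P$ over a finite closed
set is determined by its $T$-type over the colours, so $P$ is stably embedded.
The maps $v$, $\pi$ and $\rho$ are onto. Hence $\To$ induces on $M$ a host of
$T$.

\begin{lemma}\label{womin}
The theory induced on $X_0$ by a rich tower is weakly o-minimal.
\end{lemma}
\begin{proof}
Over a finite subtower $A$ there are finitely many $1$-types in each $X_n$. We
show by downward induction on $n$ that they are convex. This is clear for types
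in $Q_n$, and for all types in $X_n$ if $A\cap Y_n=\emptyset$, as is the case
for large $n$.

So let $a<b<a'$ in $Y_n$ with $a\equiv_Aa'$. No element of $A$ lies in
$[a,a']$. Let $y\in A$ be nearest to $a$, and hence to $a'$. By symmetry assume
$y<a$. Then $v(a,y)\leq v(b,y)\leq v(a',y)$, so $v(b,y)\equiv_Av(a,y)$ by
induction. Let $z\in A\cap Y_n$. If $z>a'$, then
$v(b,z)\geq v(a',z)\geq v(a',y)\geq v(b,y)$. If $z<a$, then
\[v(b,z)=\max\{v(z,a),v(a,b)\}\geq\max\{v(y,a),v(a,b)\}=v(b,y).\]
So $y$ is also nearest to $b$. By \eqref{nearest}, the isomorphism
$\gen{A\,v(a,y)}\to\gen{A\,v(b,y)}$ over $A$ extends by $a\mapsto b$.
\end{proof}

\section{Classification of $\To$}\label{s:classo}

Consider an array of formulas $\varphi_j(x,b^j_i)$ with rows $j<\kappa$ and
columns $i\in\QQ$, and a definable set $Z$. The array is an \emph{ict-pattern}
of depth $\kappa$ in $Z$ if for every $\eta:\kappa\to\QQ$ some element of $Z$
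satisfies $\varphi_j(x,b^j_i)$ exactly when $i=\eta(j)$. It is an
\emph{inp-pattern} if each row $j$ is $k_j$-inconsistent for some $k_j$ and
every path $\{\varphi_j(x,b^j_{\eta(j)}):j<\kappa\}$ is realized in $Z$. The
rows can be taken mutually indiscernible over the parameters of $Z$, and then
it suffices to check the path $\eta=0$.

The \emph{dp-rank} and the \emph{burden} of $Z$ are the suprema of the depths
of ict- and inp-patterns respectively. The burden is at most the dp-rank. The
ranks of a one-sorted theory are those of its home sort. A theory is strongly
dependent (strong) if no sort has an ict-pattern (inp-pattern) of infinite
depth. It is NIP ($\mathrm{NTP}_2$) if no sort has one of uncountable depth.
See \cite{Si,Ch}.

A theory is \emph{distal} if an indiscernible sequence $(b_i)_{i\in\QQ}$ is
indiscernible over a finite tuple $a$ whenever $(b_i)_{i\neq0}$ is \cite{Si13}.
Single elements $a$ suffice, since coordinates already treated can be appended
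to every $b_i$.

Weakly o-minimal theories are dp-minimal \cite{DGL} and distal
\cite[Corollary~2.30]{Si13}. In a dp-minimal theory, given an element $a$ and
mutually indiscernible sequences, one can remove at most one sequence so that
the others are mutually indiscernible over $a$ (\cite{KOU},
\cite[Proposition~4.17]{Si}). By Lemma~\ref{womin} these facts apply to each
pure tower $X^p$.

\begin{lemma}\label{star}
Let $a\in M$ and $p=\rho(a)$. Let $(b^j_i)_{i\in\QQ}$, $j\in J$, be sequences
of tuples from $M$, mutually indiscernible over $p$, and let $A$ be the closed
set they generate. Assume that their parts in $X^p$ are mutually indiscernible
over $a$ in the pure tower. Then for each family $g=(g_j)$ of automorphisms of
$(\QQ,<)$ there is a unique automorphism $g^*$ of the closed set $\gen{Aa}$
which fixes $a$ and maps $b^j_i$ to $b^j_{g_j(i)}$. Its restriction to $A$ is
elementary over $p$. If $\gen{Aa}\setminus A$ contains some $q\in Q$, then
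$g^*(q)=q$.
\end{lemma}
\begin{proof}
The first hypothesis gives a permutation of $A$ which is elementary over $p$.
The second extends it to $\gen{Aa}$, which differs from $A$ only in $X^p$. By
Lemma~\ref{onenew} the element $q$ is unique, so it is fixed.
\end{proof}

\begin{prop}\label{patterns}
If $M$ has an ict-pattern of depth $\kappa\geq2$, then in $T$ either $P_0$ has
one of depth $\kappa$, or some fibre $\rho_n^{-1}(p)$ has one of depth
$\kappa-1$. The same holds for inp-patterns. (For infinite $\kappa$ we read
$\kappa-1=\kappa$.)
\end{prop}
\begin{proof}
Let $\varphi_j(x,b^j_i)$ be the pattern, with mutually indiscernible rows of
tuples from $M$. Let $a$ realize the path $\eta=0$ and put $p=\rho(a)$. In
either kind of pattern, the truth value of $\varphi_j(a,b^j_i)$ is not constant
along any row.

Let $\psi_j(z,y)$ say that no coordinate of $y$ lies over $z\in P_0$ and that
$\varphi_j(x,y)$ holds for all $x\in M$ over $z$. If $b$ has no coordinate over
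$p$, then all points of $M$ over $p$ have the same type over $b$, by
Lemma~\ref{typeso}. In that case $\psi_j(p,b)$ is equivalent to
$\varphi_j(a,b)$. So if no row has a coordinate over $p$, the $\psi_j$ form a
pattern of depth $\kappa$ in $P_0$, and Remark~\ref{transfer} applies.

Assume that some row has a coordinate over $p$. Any other row $j$ is
indiscernible over $p$, so the truth value of $\psi_j(p,b^j_i)$ is constant.
Hence row $j$ also has a coordinate over $p$. Thus $p$ is definable from each
of two different rows, and the rows are mutually indiscernible over $p$. After
removing one row we are in the situation of Lemma~\ref{star}, and we use its
notation.

Put $B^j_i=\gen{ab^j_i}$. Any $g^*$ with $g_j(0)=i$ restricts to the unique
isomorphism $f^j_i:B^j_0\to B^j_i$ which maps $ab^j_0$ to $ab^j_i$. Let
$\beta^j_0$ enumerate $B^j_0\cap A$, and put $\beta^j_i=f^j_i(\beta^j_0)$. Then
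$g^*(\beta^j_i)=\beta^j_{g_j(i)}$ for all $g$. So the rows $(\beta^j_i)_i$ are
mutually indiscernible over $p$.

The colours of $B^j_i$ are $p$, the colours of $\beta^j_i$, and possibly
$\pi(q)$. If $q$ did not exist, all $f^j_i$ would be elementary by
Lemma~\ref{typeso}, which is impossible. So let $c=\pi(q)\in\rho_n^{-1}(p)$,
and let $\theta_j(z,w)$ isolate $\tp(c\beta^j_0/p)$. We claim that the formulas
$\theta_j(z,\beta^j_i)$ form the required pattern.

If $\theta_j(c,\beta^j_i)$ holds, then $f^j_i$ is elementary and so
$\varphi_j(a,b^j_i)$ holds. For an ict-pattern this forces $i=0$, as required.

For an inp-pattern, suppose that $c'$ satisfies $\theta_j(z,\beta^j_i)$ for all
$i$ in a finite set $I$. Let $B=\gen{a,b^j_i:i\in I}$. This set is generated by
$a$ over $B\cap A$. By Lemma~\ref{extend}, applied in $X^p$, there is an
embedding $h$ of $B$ over $B\cap A$ such that $\pi(h(q))=c'$ if $q\in B$. By
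Lemma~\ref{typeso}, $hf^j_i$ is elementary for $i\in I$. So $h(a)$ satisfies
$\varphi_j(x,b^j_i)$ for all $i\in I$, and $|I|<k_j$. In both cases we finish
with Remark~\ref{transfer}.
\end{proof}

\begin{prop}\label{distal}
If $T$ is distal, so is the theory induced on $M$.
\end{prop}
\begin{proof}
Let $(b_i)_{i\in\QQ}$ be an indiscernible sequence of tuples from $M$. We first
show that if $(b_i)_{i\neq0}$ is indiscernible over $c\in P$, then so is the
whole sequence. Fix finite index sets $u<0<w$. For $u<i<w$ let $\gamma_i$ list
the colours of $\gen{b_ub_ib_w}$, using the same terms for all $i$. The
sequence $(\gamma_i)$ is indiscernible, and without $\gamma_0$ it is
indiscernible over $c$. Since $T$ is distal, $c\gamma_0\equiv c\gamma_i$.
Lemma~\ref{typeso} gives $b_ub_0b_w\equiv_cb_ub_ib_w$, as required.

Now let $(b_i)_{i\neq0}$ be indiscernible over $a\in M$. By the first part the
whole sequence is indiscernible over $p=\rho(a)$. Since the pure tower $X^p$ is
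distal, Lemma~\ref{star} applies. It suffices to show that every $g^*$ is
elementary. If there is no $q$, this follows from Lemma~\ref{typeso}. Otherwise
$q\in\gen{ab_u}$ for some finite $u$. As every $g^*$ fixes $q$, we can move $u$
arbitrarily far to the right. Hence $(b_i)_{i\neq0}$ is indiscernible over $q$.
By the first part the whole sequence is indiscernible over $\pi(q)$, and again
Lemma~\ref{typeso} applies.
\end{proof}

\begin{cor}\label{main}
Every many-sorted $\omega$-categorical theory $T$ has a host $T'$ with the
following properties.
\begin{enumerate}
\item If all sorts of $T$ have dp-rank at most $d$, then $T'$ has dp-rank at
  most $d+1$. The same holds for burden.
\item If $T$ is NIP, strongly dependent, $\mathrm{NTP}_2$, strong or distal,
  then so is $T'$.
\end{enumerate}
\end{cor}
\begin{proof}
Add a one-element sort as $P_0$ and apply Propositions~\ref{patterns}
and~\ref{distal}.
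\end{proof}

\begin{cor}\label{gcompact}
There is a one-sorted $\omega$-categorical theory which is dp-minimal and
distal, but not $G$-compact.
\end{cor}
\begin{proof}
We use the circles with rotations of \cite{CLPZ}, arranged as finite covers of
a single circle. Let $T$ be the theory of the sorts $P_n=\QQ/2^n\mathbb Z$ with
their circular orders, the maps $x\mapsto x+1$ and the projections
$\rho_n:P_n\to P_0$. If we name the points over $0$, each $P_n$ becomes a union
of $2^n$ copies of the linear order $[0,1)\cap\QQ$, and all the structure is
definable from this order. So $T$ is $\omega$-categorical and $P_0$ has dp-rank
$1$. Also $T$ is distal, because distality does not depend on named parameters
\cite[Section~2]{Si13}. The fibres of the $\rho_n$ are finite. By
Propositions~\ref{patterns} and~\ref{distal}, the host $T'$ given by $\To$ is
dp-minimal and distal.

Call two tuples adjacent if they begin an indiscernible sequence. Lascar strong
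types are the connected components of this graph. On $P_n$ the graph is the
same in $T$ and in $T'$. Let $n\geq2$. The sequence $a+1-2^{-i}$, $i<\omega$,
is indiscernible, since the order automorphisms of $\QQ$ commuting with
$x\mapsto x+1$ act on the structure. So $a$ and $a+2^{n-1}$ are connected. On
the other hand, adjacent points $a,a'$ have the same type over some model. That
model contains a fibre of $\rho_n$, so $a'$ lies between $a-1$ and $a+1$.
Therefore the distance from $a$ to $a+2^{n-1}$ is at least $2^{n-1}$.

It follows that the Lascar strong type of an enumeration of a countable model
of $T'$ has infinite diameter. By Newelski's theorem \cite{Ne}, a
type-definable Lascar strong type has finite diameter. In a $G$-compact theory
all Lascar strong types are type-definable, so $T'$ is not $G$-compact.
\end{proof}

\section{$\Th$ and Hrushovski's amalgamation}\label{s:hyper}

For an irrational $\alpha\in(0,1)$, let $\varepsilon(n)$ be the least positive
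number of the form $k-\alpha e$ with integers $1\leq k\leq n$ and $e\geq0$. The
function $\varepsilon$ is non-increasing and bounded by $1$.

\begin{lemma}
For some irrational $\alpha$ we have $\sum_{j\geq1}\varepsilon(2^j)=\infty$.
\end{lemma}
\begin{proof}
Let $r/s\in(0,1)$ be rational, $N=2^J$ and $0<\alpha-r/s<1/(2Ns^2)$. If
$k\leq N$ and $k-\alpha e>0$, then $e<Ns$ and $k-er/s\geq1/s$. So
$k-\alpha e\geq1/(2s)$, and the sum is at least $J/(2s)$. Thus any given bound
is exceeded at all irrationals of a dense open set. Now use Baire's theorem.
\end{proof}

Fix such an $\alpha$ and put $F(n)=\sum_{2\leq2^j\leq n}\varepsilon(2^j)$. Then
$F$ is non-decreasing and unbounded. For $n\geq1$ we have $F(n)\leq\log_2n$ and
$F(2n)\leq F(n)+\varepsilon(n)$.

A \emph{hypergraph} is a set with a family of finite subsets of size at least
$2$, its edges. For a finite subset $X$ which contains $e(X)$ edges, put
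$\delta(X)=|X|-\alpha e(X)$. The number
\[\delta(X)+\delta(Y)-\delta(X\cap Y)-\delta(X\cup Y)\]
is $\alpha$ times the number of edges of $X\cup Y$ contained neither in $X$ nor
in $Y$. In this section and the next, $A$ is \emph{closed} in $B$, written
$A\leq B$, if $\delta(X\cap A)\leq\delta(X)$ for all finite $X\subseteq B$. For
finite $A$ it is enough to consider $X\supseteq A$. The relation $\leq$ is
transitive, and $A\leq B$ implies $A\cap Y\leq Y$ for $Y\subseteq B$.
Intersections and directed unions of closed sets are closed. We write $\cl(A)$
for the least closed superset of $A$.

Let $\K$ be the class of hypergraphs in which $\delta(X)\geq F(|X|)$ for all
finite $X$. A union $B\cup D$ is \emph{free} over $C$ if $B\cap D=C$ and each
of its edges is contained in $B$ or in $D$.

\begin{lemma}\label{amalgam}
Let $B,D\in\K$, and let $B\cup D$ be free over a set $C$ which is closed in
both. Then $B\cup D\in\K$ and $D\leq B\cup D$. Moreover $B\cup D_0\leq B\cup D$
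whenever $C\subseteq D_0\leq D$.
\end{lemma}
\begin{proof}
For finite $X$ we have
$\delta(X)=\delta(X\cap D)+\delta(X\cap B)-\delta(X\cap C)$. This gives
$D\leq B\cup D$. The last claim follows in the same way, since $B\cup D$ is
also the free union of $B\cup D_0$ and $D$ over $D_0$.

To prove $\delta(X)\geq F(|X|)$ we may assume $|X\cap B|\leq|X\cap D|=n$ and
$X\not\subseteq D$. The number $\delta(X\cap B)-\delta(X\cap C)$ is
non-negative, and non-zero since $\alpha$ is irrational. Hence
$\delta(X)\geq F(n)+\varepsilon(n)\geq F(2n)\geq F(|X|)$.
\end{proof}

Let $A$ be a finite subset of a member of $\K$. Any finite $X\supseteq A$ with
$\delta(X)\leq\delta(A)$ satisfies $F(|X|)\leq|A|$. So $\delta$ has a minimum
on the finite supersets of $A$. This minimum is attained at $\cl(A)$, and
$|\cl(A)|$ is bounded in terms of $|A|$. For the same reason, being closed is a
first-order property of $n$-element sets.

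\begin{defi}\rm
The theory $\Th$ extends $T$ by a sort $M$ which carries a hypergraph from
$\K$. Each edge with $n+2$ vertices has exactly one \emph{colour} in $P_n$,
given by a relation on $M^{n+2}\times P_n$. For all finite $A\leq B\in\K$ there
is the following axiom: every closed copy of $A$ in $M$ extends to a closed
copy of $B$, in which the new edges have arbitrarily prescribed colours.
\end{defi}

Over a countable model of $T$ we obtain a model of $\Th$ as the union of a
chain of free amalgams, by Lemma~\ref{amalgam}.

\begin{lemma}\label{typesh}
Let $f:A\to A'$ be a hypergraph isomorphism between closed sets in models of
$\Th$. Let $g$ be a $T$-elementary map which sends the colour of each edge of
$A$ to the colour of its image. Then $f\cup g$ is elementary.
\end{lemma}
\begin{proof}
The finite pairs $(f,g)$ form a back-and-forth system between
$\omega$-saturated models. To add $a\in M$, extend $g$ to the colours of
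$\cl(Aa)$ and use the axiom for $A\leq\cl(Aa)$.
\end{proof}

As in Section~\ref{s:towers}, it follows that $\Th$ is complete and
$\omega$-categorical, and that $P$ is stably embedded with induced structure
$T$. A single edge of size $k$ belongs to $\K$, since $k-\alpha\geq\log_2k$. So
every element of $P$ is a colour, and $\Th$ induces on $M$ a host of $T$. Note
that $\cl(A)\subseteq\acl(A)$.

\section{Classification of $\Th$}\label{s:classh}

We work with small subsets of the sort $M$ in the monster model of $\Th$.

\begin{lemma}\label{local}
Let $a$ be a finite tuple and $E$ a closed set. There is a countable closed
$C\subseteq E$ such that, for $B=\cl(aC)$, the union $B\cup E$ is closed and
free over $C$.
\end{lemma}
\begin{proof}
For finite $X\subseteq E$ put $Y_X=\cl(aX)$ and
$g(X)=\delta(Y_X)-\delta(Y_X\cap E)\geq0$. Let $X\subseteq X'$ and
$U=Y_X\cup(Y_{X'}\cap E)$. Then $\cl(U)=Y_{X'}$, and
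\[g(X)-g(X')=\alpha e+\bigl(\delta(U)-\delta(\cl(U))\bigr),\]
where $e$ counts the edges of $U$ contained neither in $Y_X$ nor in $E$. Both
summands are non-negative. Choose $X_1\subseteq X_2\subseteq\cdots$ with
$g(X_m)\to\inf g$, and put $B=\bigcup_mY_{X_m}$ and $C=B\cap E$.

Suppose that an edge of $B\cup E$ is contained neither in $B$ nor in $E$. Then
$e\geq1$ for $X=X_m$ with $m$ large and a suitable $X'$. Suppose instead that a
finite $Z$ has $\delta(Z)=\delta(Z\cap(B\cup E))-\eta$ with $\eta>0$. Then for
large $m$ and a suitable $X'$ we have $Z\cap U=Z\cap(B\cup E)$, and hence
$\delta(\cl(U))\leq\delta(U\cup Z)\leq\delta(U)-\eta$. Both conclusions
contradict $g(X_m)\to\inf g$.
\end{proof}

Keep this notation, and let the countable tuple $c$ list the colours of the
edges of $B$ not contained in $C$. Let $c'$ be any tuple of the same sorts and
let $D\supseteq C$ be closed. A \emph{copy of $B$ over $D$ with colours $c'$}
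is a hypergraph copy $B'$ of $B$ over $C$ whose new edges have the colours
$c'$, and such that $B'\cup D$ is closed and free over $C$. We write $a'$ for
the image of $a$ in $B'$.

Such copies exist. Indeed, form the abstract free amalgam of $B$ and $D$ over
$C$. For each of its finite closed subsets $X$, apply the axiom for
$X\cap D\leq X$, and use compactness. By Lemma~\ref{typesh}, $c'$ determines
$\tp(B'/D)$. By Lemma~\ref{amalgam}, a copy over $D$ is also a copy over every
closed set between $C$ and $D$.

\begin{lemma}\label{reduce}
Let $b$ be a tuple from $E$, and assume $c'b_i\equiv_Ccb$ for all $i\in I$.
Then there is $a'$ with $a'b_i\equiv_Cab$ for all $i\in I$. If $c'=c$ and all
$b_i$ lie in $E$, we can take $a'=a$.
\end{lemma}
\begin{proof}
Take a copy $B'$ with colours $c'$ over the closure of $C$ and the $b_i$. In
the second case take $B'=B$. An automorphism over $C$ which maps $cb$ to
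$c'b_i$ maps $B$ to a copy over $\cl(Cb_i)$ with colours $c'$. This copy has
the same type over $Cb_i$ as $B'$.
\end{proof}

\begin{prop}\label{lines}
If the theory induced on $M$ has the independence property, $\TP_2$, $\SOP_1$,
$\SOP_n$ for some $n\geq3$, or the strict order property, then $T$ has the same
property.
\end{prop}
\begin{proof}
In each case we apply Lemma~\ref{local} to a tuple $a$ and the closure $E$ of a
sequence of length $\omega_1$. Then $C$ lies in the closure of the terms below
some $\xi<\omega_1$. We use that a sequence which is indiscernible over a set
is indiscernible over its algebraic closure, and that there are only countably
many formulas over $C$. In the first three cases it suffices, by
Remark~\ref{transfer}, to find a witness $\theta(z,y)$ with $z$ in $P$.

\emph{Independence property.} Let $(b_i)_{i<\omega_1}$ be indiscernible, with
$\varphi(a,b_i)$ true exactly for even $i$. By Lemma~\ref{reduce},
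$cb_i\not\equiv_Ccb_{i+1}$. One formula $\theta$ over $C$ witnesses this for
uncountably many $i$. So $\theta(c,y)$ alternates infinitely often on the
$C$-indiscernible sequence $(b_i)_{i\geq\xi}$.

\emph{$\TP_2$.} Let $\varphi(x,b^j_i)$, $j<\omega_1$, be an inp-pattern with
mutually indiscernible rows. Let $a$ satisfy all $\varphi(x,b^j_0)$, and let
$E$ be the closure of the $b^j_0$. The rows $j\geq\xi$ are mutually
indiscernible over $C$. By Lemma~\ref{reduce} and compactness, for each of them
there is $\theta_j\in\tp(cb^j_0/C)$ such that $\{\theta_j(z,b^j_i):i\in\QQ\}$
is $k_j$-inconsistent for some $k_j$. Infinitely many rows have the same
$\theta_j$ and $k_j$.

\emph{$\SOP_1$.} By \cite[Proposition~2.4]{KR}, a theory has $\SOP_1$ if and
only if there are $\varphi$, $k$ and an infinite sequence of pairs
$(b_i,b_i')$ with the following properties: $b_i$ and $b_i'$ have the same type
over the earlier pairs, $\{\varphi(x,b_i)\}_i$ is consistent, and
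$\{\varphi(x,b_i')\}_i$ is $k$-inconsistent. Take such a sequence indiscernible
of length $\omega_1$, and let $a$ satisfy all $\varphi(x,b_i)$.

Let $\Lambda$ be the set of countable ordinals $i=\eta+\omega$ with
$\eta\geq\xi$. For such $i$, the sequence $(b_j)_{\eta<j<i}$ followed by either
$b_i$ or $b_i'$ is indiscernible over the pairs up to $\eta$. So $b_i$ and
$b_i'$ have the same type over $C$ and the earlier pairs with index in
$\Lambda$. By Lemma~\ref{reduce} there is $\theta_i\in\tp(cb_i/C)$ such that
$\{\theta_i(z,b_j'):j\geq\xi\}$ is $k_i$-inconsistent for some $k_i$. Now
restrict to infinitely many $i\in\Lambda$ with the same $\theta_i$.

\emph{Order properties.} A theory has $\SOP_n$, for $n\geq3$, if some formula
$\varphi(x,y)$ has an infinite chain and no cycle of length $n$. It has the
strict order property if some transitive asymmetric $\varphi$ has an infinite
chain. Let $(a_i)_{i\leq\omega_1}$ be an indiscernible $\varphi$-chain. Put
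$a=a_{\omega_1}$ and $E=\cl(a_{<\omega_1})$.

Let $B'$ be a copy of $B$ over $C$ with colours $c'$, and $B''$ a copy over
$B'$ with colours $c''$. The closed hypergraph $B'\cup B''$ does not depend on
the colours. By Lemma~\ref{typesh}, the truth of $\varphi(a',a'')$ depends only
on the $T$-type of the finitely many colours in $\cl(a'a'')$. So it is
expressed by $\theta(c',c'')$, where $\theta$ is a $T$-formula with parameters
among the colours of $C$.

For $\xi\leq j<\omega_1$, the tuples $a_j$ and $a$ have the same type over
$\cl(a_{<j})$. So $\cl(Ca_j)$ is a copy of $B$ over $\cl(a_{<j})$, and the
colours of these copies form a $\theta$-chain. Conversely, let $c^1,\ldots,c^m$
be any tuples of colours, not necessarily distinct. Choose copies
$B^1,\ldots,B^m$ with these colours, each over the union of the previous ones.
Any two are copies over each other, so
$\theta(c^k,c^l)\leftrightarrow\varphi(a^k,a^l)$ for $k\neq l$. Hence $\theta$
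inherits from $\varphi$ transitivity, asymmetry and the absence of $n$-cycles.
\end{proof}

\begin{cor}\label{second}
Every many-sorted $\omega$-categorical theory $T$ has a host which has each of
the following properties if and only if $T$ has it: stability, simplicity, NIP,
$\mathrm{NTP}_2$, $\mathrm{NSOP}_n$ (for each $n\geq1$), and the absence of the
strict order property.
\end{cor}
\begin{proof}
All these properties pass from a host to $T$. For the converse use
Proposition~\ref{lines}. A theory is stable if and only if it has neither the
independence property nor the strict order property \cite[II.4.7]{Sh}. A
non-simple theory has $\TP_2$ or $\TP_1$ \cite[III.7.11]{Sh}, and $\TP_1$
implies $\SOP_1$. Finally, $\SOP_1$ and $\SOP_2$ are equivalent for theories
\cite{Mu}.
\end{proof}

\section{Lower bounds}\label{s:lower}

The leaves of a finite rooted tree carry a ternary \emph{$C$-relation}, which
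says that the meet of $y$ and $z$ is strictly above the meet of $x$ and $y$.
These structures have strong amalgamation. Their Fra\"{\i}ss\'e limit is the
set of leaves of a dense, everywhere infinitely branching tree. It is
$C$-minimal, hence dp-minimal \cite{DGL}. The leaves above a node $\nu$ fall
into infinitely many disjoint \emph{cones} at $\nu$, one for each direction.
Nodes and cones are imaginary elements.

Let $N_d$ be the Fra\"{\i}ss\'e limit of the finite sets with $d$ unrelated
$C$-relations. A \emph{cell} is an intersection of $d$ cones, one from each
tree. Cells are infinite, so $N_d$ has burden at least $d$. Given an element
and $d+1$ mutually indiscernible sequences, each tree destroys the
indiscernibility over that element of at most one sequence. So by quantifier
elimination both dp-rank and burden are exactly $d$. Let $T_d$ be the theory of
infinitely many unrelated sorts, each a copy of $N_d$.

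Until the end of the proof of Theorem~\ref{lower}, $T$ is $T_\infty$ or some
$T_d$, and we work in a host of finite burden with home sort $M$. We use
Neumann's lemma: a tuple with no coordinate algebraic over $D$ has a conjugate
over $D$ which avoids any given finite set.

\begin{lemma}\label{invisible}
There is a sort $P_*$ of $T$ none of whose elements is algebraic over a single
element of $M$.
\end{lemma}
\begin{proof}
Otherwise, as there are finitely many $1$-types, there is $a\in M$ such that
the finite set $F_n=\acl(a)\cap P_n$ is non-empty for infinitely many $n$. For
each set $S$ of such indices, some automorphism $\sigma$ of the monster model
preserves $F_n$ for $n\in S$ and moves the other non-empty $F_n$. The type of
$(a,\sigma a)$ determines $S$, contradicting $\omega$-categoricity.
\end{proof}

For finite $D\subseteq M$ write $[D]=\acl(D)\cap P_*$. By
$\omega$-categoricity, $[D]$ is finite and, for $D$ of a given size, uniformly
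definable from $D$.

\begin{lemma}\label{box}
Let $\bar e$ be a tuple of distinct elements of $P_*\setminus[D]$. Then the set
of realizations of $\tp(\bar e/D)$ contains a product of infinite sets, which
for $T_d$ can be taken to be cells. Consequently $|[Dx]\setminus[D]|$ is
bounded, independently of $D$ and of $x\in M$.
\end{lemma}
\begin{proof}
By stable embeddedness the set of realizations is definable over a finite
$F\subseteq P_*$. By Neumann's lemma it contains a tuple which avoids $F$. For
$T_\infty$ it then contains all tuples of distinct elements outside $F$. For
$T_d$ choose in each tree, around each coordinate, a cone which misses $F$ and
the other coordinates. Moving the coordinates inside the resulting cells does
not change the type over $F$.

Let $\bar e$ enumerate $[Dx]\setminus[D]$, and let $U_1\times\dots\times U_k$
be such a product. The formulas ``$e\in[Dx]$'' in the variable $x$, with
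$e\in U_t$ in row $t$, form an inp-pattern of depth $k$. So $k$ is at most the
burden.
\end{proof}

Let $r$ be the maximum of $|[Dx]\setminus[D]|$. Since $[\emptyset]=\emptyset$,
we have $r\geq1$ and $|[D]|\leq r|D|$. Fix $B$ and $x$ which attain the
maximum, and let $\bar e$ enumerate $[Bx]\setminus[B]$. By Neumann's lemma and
Ramsey's theorem there is a $B$-indiscernible sequence
$(x_i\bar e_i)_{i\in\QQ}$ in $\tp(x\bar e/B)$ with pairwise disjoint
$\bar e_i$. The next lemma holds for any such sequence.

\begin{lemma}[Chain lemma]\label{chain}
After reversing the sequence or removing an initial segment, there are a finite
set $L$ of removed terms $x_i$, a number $N$, and sets
$S_W\subseteq M\times P_*$ for the index sets $W$ of size $N$, uniformly
definable over $Lx_W$, such that:
\begin{enumerate}
\item $S_W\subseteq S_{W'}$ whenever $W<W'$;
\item if $W<i<W'$, then $(x_i,e)\in S_{W'}\setminus S_W$ for some
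  $e\in\bar e_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finite index set $u$, the set $[Bx_u]\setminus[x_u]$ has at most $r|B|$
elements. So if $|u|>r|B|$, then $\bar e_i\subseteq[x_u]$ for some $i\in u$. By
indiscernibility there is $k$ such that $\bar e_i\subseteq[x_ux_ix_w]$ for all
$k$-sets $u<i<w$. If already $\bar e_i\subseteq[x_ux_i]$, reverse the sequence
and put $L=\emptyset$. Otherwise put $L=x_u$ and keep only the indices above
$u$. Since $[x_i]=\emptyset$, we have in both cases
\[\bar e_i\not\subseteq[Lx_i],\qquad
\bar e_i\subseteq[Lx_ix_w]\text{ for all $k$-sets }w>i.\]
Choose $k\geq1$ minimal with the second property. Put $m=r(|L|+k+1)+2$ and
$N=km$, and define
\[S_W=\{(y,e):e\in[Lyx_u]\text{ for all $k$-sets }u\subseteq W\}.\]

We claim that if $(y,e)\in S_W$ and $w>W$ is a $k$-set, then $e\in[Lyx_w]$. Let
$D=Lyx_w$, so that $|[D]|\leq m-2$. Split $W$ into $m$ sets of size $k$. For
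one of them, say $u$, the $rk$ elements of the tuples $\bar e_i$, $i\in u$,
avoid $[D]\cup\{e\}$. They lie in $[Dx_u]\setminus[D]$, and they exhaust this
set by the maximality of $r$. Since $e\in[Dx_u]$, we get $e\in[D]$.

The claim gives 1. For 2, take a $(k-1)$-set $w'>i$. By the minimality of $k$
there is $e\in\bar e_i\setminus[Lx_ix_{w'}]$. Clearly $(x_i,e)\in S_{W'}$. The
claim, with $y=x_i$ and $w=\{i\}\cup w'$, shows that $(x_i,e)\notin S_W$.
\end{proof}

\begin{theorem}\label{lower}
\begin{enumerate}
\item Every host of $T_\infty$ has infinite burden or the strict order
  property.
\item For $d\geq1$, every host of $T_d$ has burden and dp-rank at least $d+1$.
  Every host of $T_\infty$ has burden and dp-rank at least $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the burden is finite. Then Lemma~\ref{chain} gives an
infinite strictly increasing chain of uniformly definable sets, which proves 1.

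For 2, consider $T_d$. Let $U_1\times\dots\times U_r$ be a product of cells
inside $\tp(\bar e/B)$. For $t=1,\ldots,d$ choose a node $\nu_t$ inside the
$t$-th cone defining $U_1$, and let $K_t$ be the set of cones at $\nu_t$.
Choose a tuple in the product whose first coordinate lies in cones
$c^t\in K_t$, such that no $c^t$ and no coordinate is algebraic over
$B\bar\nu$. Starting from this tuple, we can take the sequence $(x_i\bar e_i)$
indiscernible over $B\bar\nu$, with the corresponding cones $c^t_i$ pairwise
distinct.

Apply Lemma~\ref{chain}, and choose $W_0<i_0<W_1<i_1<\cdots$. Let $D$ consist
of $B$, $\bar\nu$, $L$ and all $x_{W_l}$. By indiscernibility, no $c^t_{i_l}$
is algebraic over $D$.

All tuples in $\prod_t(K_t\setminus\acl(D))$ have the same type over $D$.
Indeed, a $D$-definable subset of $\prod_tK_t$ is definable over a finite
$F\subseteq P_*$, and we may assume that $\bar\nu$ is definable over $F$. All
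tuples of cones missing $F$ have the same type over $F$. By Neumann's lemma,
each of our tuples is conjugate over $D$ to such a tuple.

Now consider the following $d+1$ rows of formulas in the variable $x$:
\begin{align*}
&\exists e\in[Bx]\ \ (x,e)\in S_{W_{l+1}}\setminus S_{W_l}
  &&\text{(row $0$, with $l<\omega$),}\\
&[Bx]\text{ meets }c
  &&\text{(row $t$, with $c\in K_t\setminus\acl(D)$).}
\end{align*}
The sets $S_{W_{l+1}}\setminus S_{W_l}$ are pairwise disjoint, and so are the
cones in $K_t$. As the size of $[Bx]$ is bounded, each row is $k$-inconsistent
for some $k$. The element $x_{i_l}$ realizes the path
$(l,c^1_{i_l},\ldots,c^d_{i_l})$. Its conjugates over $D$ realize all other
paths beginning with $l$. By compactness we get an inp-pattern of depth $d+1$.

For $T_\infty$ the same proof works with $d=1$, no nodes, and the singletons of
$P_*$ as $K_1$.
\end{proof}

\begin{cor}
No host of $T_\infty$ is superstable, or simple of finite SU-rank.
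\end{cor}
\begin{proof}
A simple theory does not have the strict order property, and its burden is at
most its SU-rank. A one-sorted $\omega$-categorical superstable theory has
finite rank \cite{La,CHL}.
\end{proof}

The proof of Theorem~\ref{lower}.1 needs a finite bound on the depth of
inp-patterns. It does not decide whether every strong host of $T_\infty$ has
the strict order property.

\end{document}
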